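\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\gl{\mathfrak{gl}}
\def\osp{\mathfrak{osp}}
\def\CC{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\re{\mathrm{re}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Spectra of quantum supergroups]
{The prime and primitive spectra of quantum function algebras on supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

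\begin{abstract}
The quantum function algebras $R_q[G]$ on the basic classical supergroups
depend on a choice of simple roots and usually contain nilpotent elements.
We classify their prime and primitive ideals for generic $q$ and all choices
of simple roots. This extends the theorem of Joseph and Hodges--Levasseur to
supergroups. The torus invariant prime ideals are parametrized by $W\times W$,
where $W$ is the Weyl group of the even part, and their inclusions are given
by the Bruhat order. We construct polynormal generating sets for them and
compute the dimensions of all strata. We deduce that the algebras $R_q[G]$ are
catenary and satisfy the Dixmier--Moeglin equivalence, and we determine which
of them are prime.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $\g$ be one of the complex Lie superalgebras
\begin{equation}\label{list}
\gl(m|n),\quad \mathfrak{sl}(m|n)\ (m\ne n),\quad \osp(m|2n),\quad
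D(2,1;a),\quad G(3),\quad F(4).
\end{equation}
Each base $\Pi$ of its root system gives rise to a quantized enveloping
algebra \cite{Yam}. The matrix coefficients of the finite dimensional weight
modules of this algebra span the quantum function algebra $R_q[G]$. It is
graded by two copies of a weight lattice, and so carries an action of a torus
$\T$. The bases of $\g$ are in general not conjugate to each other, and the
algebra $R_q[G]$ depends on the choice of $\Pi$.

For a semisimple group the spectrum of $R_q[G]$ was determined in the 90's.
Following the work of Soibelman \cite{S} on compact quantum groups, Hodges and
Levasseur \cite{HL} treated $SL_n$ and Joseph \cite{J1,J2} the general case.
Multiparameter versions were obtained by Hodges, Levasseur and Toro
\cite{HLT}. Brown and Goodearl \cite{BG1} proved normal separation, and
Goodearl and Zhang \cite{GZ} proved catenarity. On the super side, Musson
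\cite{M1} extended Duflo's theorem to the enveloping algebras of classical Lie
superalgebras. In type I, Letzter \cite{Le} found a bijection with the
primitive spectrum for the even part. Prime spectra of some small Hopf algebras
related to $\osp(1|2)$ were recently computed by Lu \cite{Lu}. To our
knowledge, the problem of classifying the prime and primitive ideals of
$R_q[G]$ for the superalgebras \eqref{list} has remained open.

In this paper we solve this problem for generic $q$ and every base $\Pi$. Let
$W$ be the Weyl group of the even part $\g_{\bar0}$. We prove that the
$\T$-invariant prime ideals of $R_q[G]$ are explicit ideals $I_{u,w}$,
$u,w\in W$, defined in terms of Demazure modules. They satisfy
$I_{u,w}\subseteq I_{u',w'}$ if and only if $u'\le u$ and $w'\le w$, see
Theorem \ref{main}. In Theorem \ref{strata} we describe all prime ideals and
obtain a decomposition into $\T$-orbits
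\[
\Prim R_q[G]=\bigsqcup_{u,w\in W}\Prim_{u,w}R_q[G],\qquad
\Prim_{u,w}R_q[G]\cong(\C^*)^{\dim\ker(u-w)}.
\]
Thus the parameters are the same as for the even part and do not depend on
$\Pi$. We also classify the graded prime ideals of the positive part of the
quantized enveloping algebra. Polynormality, normal separation and catenarity
are established in Section \ref{cat}.

These results cannot be obtained by factoring out the odd functions. We show
in Theorem \ref{prime} that $R_q[G]$ is a prime ring exactly when
$w_0\Pi=-\Pi$, where $w_0$ is the longest element of $W$. This holds for all
bases of $\osp(2m+1|2n)$, of $\osp(4m|2n)$ and of the exceptional
superalgebras. In these cases there is no nonzero nilpotent ideal. On the other
hand, $R_q[G]$ has nonzero elements of square zero whenever $\Pi$ contains an
isotropic root. In contrast to the even case, its prime ideals therefore need
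not be completely prime.

Two ideas in the proof come from the even theory \cite{HL,HLT,J1}. The first is
to attach Weyl group elements to a prime ideal by means of normal matrix
coefficients. The second is to use an adjoint action to produce such
coefficients inside a given ideal. For supergroups the module category is not
semisimple, the invariant form is indefinite, and the simple reflections of $W$
need not correspond to elements of $\Pi$. We work with the largest finite
dimensional highest weight modules and use odd reflections to control their
weights up to a bounded error. We prove directly that the ideals $I_{u,w}$ are
prime, without constructing modules from rank one subgroups.

Throughout the paper the base field is $\C$. An ideal of a $\Z^n$-graded
algebra is invariant under the corresponding torus if and only if it is graded.
Such an ideal is prime if and only if it is prime with respect to products of
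graded ideals. We use both facts without further comment.

\section{Quantum supergroups and their finite dimensional modules}\label{qalg}
\subsection{}\label{2.1}
This section contains the definition of the quantized enveloping algebras and
the properties of their modules that we need. For Lie superalgebras and odd
reflections we refer to \cite[Ch.~2--4]{M2}.

Let $\h$ be a Cartan subalgebra of $\g$, and let $(.,.)$ be the nondegenerate
form on $\h^*$ induced by an invariant form on $\g$. Denote by $\Phi$ the set
of roots $\al$ such that $\al/2$ is not a root. Call $\al\in\Phi$ \emph{real}
if $(\al,\al)\ne0$, and \emph{isotropic} otherwise. Isotropic roots are odd.
The real roots form a reduced root system $\Phi_\re$ with Weyl group $W$. If
$(\al,\al)\neq 0$, set $\langle\la,\al^\vee\rangle=2(\la,\al)/(\al,\al)$.

The bases of $\Phi$ correspond to the chambers of the real hyperplane
arrangement defined by $\Phi$. For a base $\Pi$ and $\be\in\Pi$, denote by
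$r_\be\Pi$ the adjacent base. Its positive system is obtained from that of
$\Pi$ by replacing $\be$ with $-\be$. Any two bases are joined by a
\emph{minimal gallery}
\begin{equation}\label{gallery}
\Pi_0,\ \Pi_1=r_{\be_1}\Pi_0,\ \ldots,\ \Pi_t=r_{\be_t}\Pi_{t-1},
\end{equation}
in which $\be_1,\ldots,\be_t$ are the distinct roots that are positive for
$\Pi_0$ and negative for $\Pi_t$.

Fix a base $\Pi$ with positive systems $\Phi^+$ and $\Phi^+_\re$. The latter
determines the dominant chamber, the length function $l$, the longest element
$w_0$ and the Bruhat order on $W$. Set $Q=\Z\Pi$ and $Q^+=\Z_{\ge0}\Pi$. The
height of $\ga\in Q^+$ is the sum of its coordinates with respect to $\Pi$.

Fix a lattice $\La\supseteq Q$, generated by a basis of $\h^*$, such that
$\langle\La,\al^\vee\rangle\subseteq\Z$ for all even roots $\al$. We assume
that the parity of the roots extends to a homomorphism
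$p\colon\La\to\Z/2\Z$. For instance, one can take $\La=\Z^{m+n}$ for
$\gl(m|n)$ and $\La=Q$ in the other cases. The symbol $G$ stands for the data
$(\g,\La,p)$. If $\al$ is odd and real, then $2\al$ is an even root, so
$\langle\La,\al^\vee\rangle\subseteq2\Z$.

We have
\begin{equation}\label{comp}
\La_\R=\La\otimes\R=\mathcal E_0\oplus\mathcal E_1\oplus\cdots
\oplus\mathcal E_k,
\end{equation}
where $W$ acts trivially on $\mathcal E_0$ and the other summands are spanned
by the irreducible components of $\Phi_\re$. Fix a $W$-invariant Euclidean norm
on $\La_\R$. The sum \eqref{comp} is orthogonal for it. On $\mathcal E_j$,
$j\ge1$, the form $(.,.)$ is a nonzero complex multiple of the Euclidean inner
product.

Write $q^z=e^{\hbar z}$ for a fixed $\hbar\in\C$. We assume that $q$ is
\emph{generic}, meaning that $z\mapsto q^z$ is injective on the additive group
generated by $(\La,\La)$. Unless $\g=D(2,1;a)$ with $a\notin\mathbb Q$, we
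normalize the form to be rational on $Q$. For the lattices just mentioned, with
the standard form in the case of $\gl(m|n)$, the assumption then says that $q$
is not a root of unity. Define the symmetric bicharacter
\[
\chi(\la,\mu)=(-1)^{p(\la)p(\mu)}q^{(\la,\mu)},\qquad\la,\mu\in\La.
\]
By genericity,
\begin{equation}\label{gen}
\chi(\la,\mu)=\pm\chi(\la',\mu')\quad\Longrightarrow\quad
(\la,\mu)=(\la',\mu').
\end{equation}

\subsection{}\label{2.2}
We use the bosonized form $U$ of the quantized enveloping algebra, which is an
ordinary Hopf algebra; see Remark \ref{super} for the super form. It has
generators $K_\la$, $\la\in\La$, which span the group algebra $U^0$ of $\La$,
and generators $E_\al,F_\al$, $\al\in\Pi$, of degrees $\al$ and $-\al$. The
relations are
\begin{gather*}
K_\la E_\al K_{-\la}=\chi(\la,\al)E_\al,\qquad
K_\la F_\al K_{-\la}=\chi(\la,\al)^{-1}F_\al,\\
E_\al F_\be-F_\be E_\al=\delta_{\al,\be}(K_\al-K_{-\al}),
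\end{gather*}
together with those given by the radicals of the standard Hopf pairing between
the free algebras on the $E_\al$ and on the $F_\al$. In other words, the
subalgebras $U^+$ and $U^-$ generated by the $E_\al$ and by the $F_\al$ are
Nichols algebras. The $K_\la$ are grouplike and
\[
\Delta(E_\al)=E_\al\otimes1+K_\al\otimes E_\al,\qquad
\Delta(F_\al)=F_\al\otimes K_{-\al}+1\otimes F_\al.
\]
The assignment $E_\al\leftrightarrow F_\al$, $K_\la\mapsto K_{-\la}$ defines an
algebra involution $\omega$ of $U$, which reverses the comultiplication.

We will use the following known facts.

\smallskip
\noindent(U1) Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective. The
algebra $U^\pm$ has a basis of ordered monomials in root vectors of degrees
$\pm\be$, $\be\in\Phi^+$, in which the exponents for isotropic $\be$ are at
most $1$. Define linear maps $\partial_\al,\partial'_\al$ on $U^-$ by
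\[
E_\al y-yE_\al=\partial_\al(y)K_\al-\partial'_\al(y)K_{-\al}.
\]
Then $\bigcap_\al\ker\partial'_\al=\C$.

\smallskip
\noindent(U2) Let $\be\in\Pi$ and $\Pi'=r_\be\Pi$. There are elements
$E'_\al,F'_\al\in U$ of degrees $\pm\al$, $\al\in\Pi'$, which together with
$U^0$ give a presentation of the algebra $U$ of the above form for the base
$\Pi'$. Here $E'_{-\be}$ is a nonzero multiple of $F_\be K_\mu$ for some $\mu$.
If $U'^+$ is the subalgebra generated by the $E'_\al$, then there is a graded
subalgebra $\KK$ such that
\[
U^+=\C[E_\be]\,\KK,\qquad U'^+=\KK\,\C[E'_{-\be}].
\]

\smallskip
\noindent(U3) Let $\CC$ be the category of finite dimensional $U$-modules
$M=\bigoplus_{\mu\in\La}M_\mu$, where $K_\la$ acts on $M_\mu$ by
$\chi(\la,\mu)$. There is a formal sum
\[
\Theta=\sum_{\ga\in Q^+}\sum_k y_{\ga,k}\otimes x_{\ga,k},\qquad
y_{\ga,k}\in U^-_{-\ga},\quad x_{\ga,k}\in U^+_\ga,
\]
such that for all $M,N\in\CC$ the map
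\[
\sigma_{M,N}(m\otimes n)=\chi(\eta,\eta')^{-1}\Theta(n\otimes m),\qquad
m\in M_\eta,\ n\in N_{\eta'},
\]
is an isomorphism of modules $M\otimes N\to N\otimes M$. The term of $\Theta$
for $\ga=0$ is $1\otimes1$, and the term for $\ga=\al\in\Pi$ is a nonzero
multiple of $F_\al\otimes E_\al$. The inverse
$\Theta^{-1}=\sum\bar y_{\ga,k}\otimes\bar x_{\ga,k}$ then has the same two
properties.

\smallskip
Facts (U1) and (U2) are the PBW theorem and the Lusztig isomorphisms for
doubles of Nichols algebras of diagonal type, see Heckenberger
\cite[Sects.~3--6]{H}. Our algebra is obtained from the one there by setting
$L_i=K_i^{-1}$ and enlarging the group of grouplike elements. For our $\chi$
the reflections of \cite{H} are the even and odd reflections $r_\be$, and the
root system is $\Phi$, see \cite{AAY,Yam}. Fact (U3) is the construction of the
braiding from the Hopf pairing, see \cite[Ch.~7]{Ja} and \cite{AY}. We will
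apply (U2) repeatedly along galleries.

\subsection{}\label{2.3}
Let $\be$ belong to some base, with corresponding generators $E,F$. Let $v$ be
a vector of weight $\mu\in\La$ with $Ev=0$. Setting $a=\chi(\be,\mu)$ and
$b=\chi(\be,\be)$, we have
\begin{equation}\label{rank1}
EF^{n+1}v=(1+b+\cdots+b^n)(ab^{-n}-a^{-1})F^nv .
\end{equation}
If $\be$ is real, the scalar in \eqref{rank1} vanishes exactly for
$n=\langle\mu,\be^\vee\rangle$. This follows from \eqref{gen} and the fact that
$\langle\mu,\be^\vee\rangle$ is even for odd $\be$. Hence each finite
dimensional simple weight module over the algebra generated by $E$, $F$ and
$U^0$ has weights $\mu,\mu-\be,\ldots,s_\be\mu$, all of multiplicity one. Every
element of $\Phi$ belongs to a base. Therefore \emph{the characters of all
modules in $\CC$ are $W$-invariant}. If $\be$ is isotropic, then $E^2=F^2=0$.

Denote by $L(\la)$ the simple module with highest weight $\la\in\La$. Let
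$\La^+$ be the set of $\la$ for which it is finite dimensional. Since
$L(\la+\mu)$ is a subquotient of $L(\la)\otimes L(\mu)$, this is a monoid. Its
elements are dominant, by the $W$-invariance of characters. Call $\la\in\La$
\emph{$d$-generic} if $\dim L(\la)_{\la-\ga}=\dim U^-_{-\ga}$ for all
$\ga\in Q^+$ of height at most $d$.

\begin{lemma}\label{many}
{\rm(a)} There is an integer $n_0$ such that $\La^+$ contains all $\la\in\La$
with $\langle\la,\al^\vee\rangle\ge n_0$ for all $\al\in\Phi^+_\re$. In
particular, $\La^+$ generates the group $\La$, and $\R_{>0}\La^+$ is dense in
the dominant chamber.

{\rm(b)} Let $\Gamma$ be a submonoid of $\La$ which generates $\La$ as a group.
For every $d$, each $\zeta\in\La$ is a difference of two $d$-generic elements
of $\Gamma$.
\end{lemma}

Much more precise statements can be found in \cite{AYY} and \cite{HY}. We
include the short arguments for what we need.

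\begin{proof}
(a) Take a minimal gallery \eqref{gallery} from $\Pi$ to $-\Pi$. Let $w_k\in W$
carry $\Phi_\re^+$ to the set of real roots that are positive for $\Pi_k$. We
show by induction that $L(\la)$ has a highest weight vector $v_k$ for $\Pi_k$
whose weight $\la_k$ is such that $\la_k-w_k\la$ lies in a finite set
independent of $\la$.

Put $\be=\be_{k+1}$ and use the presentation for $\Pi_k$. If $\be$ is real,
then $w_k^{-1}\be\in\Phi_\re^+$, so $n=\langle\la_k,\be^\vee\rangle\ge0$ when
$n_0$ is large. By \eqref{rank1} we have $F_\be^nv_k\ne0$, while
$F_\be^{n+1}v_k$ is killed by all $E_\al$, $\al\in\Pi_k$. The latter vector
vanishes because $L(\la)$ is simple. If $\be$ is isotropic, then $F_\be^2=0$.
In both cases let $v_{k+1}$ be the last nonzero vector of the form
$F_\be^jv_k$. In the first case $\la_{k+1}=s_\be\la_k$ and $w_{k+1}=s_\be w_k$.
In the second, $\la_{k+1}\in\{\la_k,\la_k-\be\}$ and $w_{k+1}=w_k$.

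The vector $v_{k+1}$ is killed by $E'_{-\be}$. Any other $\al\in\Pi_{k+1}$ is
positive for $\Pi_k$ and is not a multiple of $\be$, so $\la_{k+1}+\al$ is not
a weight of $L(\la)$. This completes the induction. For $k=t$ we find that the
weights of $L(\la)$ lie in the finite set $(\la-Q^+)\cap(\la_t+Q^+)$.

(b) Let $v_\la$ generate the Verma module of highest weight $\la$. For
$x\in U^+_\ga$ and $y\in U^-_{-\ga}$ we have
$xyv_\la=\chi(\ga,\la)^{-1}P_{x,y}v_\la$, where $P_{x,y}$ is a polynomial in
the numbers $t_\al=q^{2(\al,\la)}$, $\al\in\Pi$. If
$x=E_{\al_1}\cdots E_{\al_j}$, its constant term is
$(-1)^j\partial'_{\al_1}\cdots\partial'_{\al_j}(y)$. By (U1) the determinant of
this pairing is a nonzero polynomial. Let $P(\la)$ be the product of these
determinants over all $\ga$ of height at most $d$. Then $\la$ is $d$-generic if
$P(\la)\ne0$.

Write $\zeta=\la_0-\mu_0$ with $\la_0,\mu_0\in\Gamma$. The function
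$\kappa\mapsto P(\la_0+\kappa)P(\mu_0+\kappa)$ is a nontrivial linear
combination of the characters $\kappa\mapsto q^{2(\ga,\kappa)}$, $\ga\in Q^+$,
of the monoid $\Gamma$. These characters are distinct, hence linearly
independent. So the function is nonzero at some $\kappa\in\Gamma$.
\end{proof}

Let $\Sigma$ be the finite set of sums of distinct positive isotropic roots,
and let $C=\R_{\ge0}\Phi^+_\re$. By (U1), the weights $\nu$ of a finite
dimensional module with highest weight $\la$ satisfy
\begin{equation}\label{weights}
W\nu\subseteq\la-\Sigma-C.
\end{equation}
The dominant elements of the right hand side form a bounded set. Hence for
$\la\in\La^+$ the Verma module has a largest finite dimensional quotient, which
we denote by $V(\la)$. It need not be simple. For $w\in W$ the weight space
$V(\la)_{w\la}$ is one dimensional. We fix a nonzero vector $v_{w\la}$ in it,
and use the same symbol for its image in $L(\la)$, which is nonzero.

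\subsection{}\label{2.4}
Define the Demazure modules $V_w(\la)=U^+v_{w\la}\subseteq V(\la)$.

\begin{lemma}\label{dem}
For $y,w\in W$, one has $v_{y\la}\in V_w(\la)$ for all $\la\in\La^+$ if and
only if $y\le w$.
\end{lemma}

\begin{proof}
Take a minimal gallery \eqref{gallery} from $\Pi$ to $w\Pi$. Let $U_k^+$ be the
positive part of $U$ for $\Pi_k$, and put $V_k=U^+_kv_{w\la}$. The weights of
$V(\la)$ lie in $w(\la-Q^+)$. Thus $v_{w\la}$ is killed by all elements of $U$
with degree in $w\Phi^+$. In particular, $V_t=\C v_{w\la}$. Since
$-\be_k\in w\Phi^+$, fact (U2) gives
\[
V_{k-1}=\C[E_{\be_k}]V_k,\qquad F_{\be_k}V_k\subseteq V_k.
\]
Let $\Omega_k$ be the set of weights of $V_k$. If $\be_k$ is isotropic, then
\[
\Omega_k\subseteq\Omega_{k-1}\subseteq\Omega_k\cup(\Omega_k+\be_k).
\]
If $\be_k$ is real, then $V_{k-1}$ is stable under $E_{\be_k}$ and $F_{\be_k}$,
so $\Omega_{k-1}$ is stable under $s_{\be_k}$. The lowest element of
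$\Omega_{k-1}$ on any line parallel to $\be_k$ belongs to $\Omega_k$. Therefore
\[
\Omega_k\cup s_{\be_k}\Omega_k\subseteq\Omega_{k-1}\subseteq
\conv(\Omega_k\cup s_{\be_k}\Omega_k).
\]

The real roots among $\be_1,\ldots,\be_t$ come from a minimal gallery for
$\Phi_\re$. So the corresponding reflections are
$s_1\cdots s_{j-1}s_js_{j-1}\cdots s_1$, $1\le j\le l(w)$, for a reduced
expression $w=s_1\cdots s_{l(w)}$. Applying subsequences of them to $w$, in
decreasing order of $j$, produces all products of subwords of this expression.
These are the elements $w'\le w$. Consequently $\Omega_0$ contains the set
$\{w'\la\mid w'\le w\}$ and lies within a distance of its convex hull that is
bounded independently of $\la$.

This proves the ``if'' part. For the converse apply the bound to $n\la$, where
$\la\in\La^+$ is regular, and let $n\to\infty$. We get
$y\la\in\conv\{w'\la\mid w'\le w\}$. All points of $W\la$ have the same norm,
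so $y\la=w'\la$ for some $w'\le w$. Hence $y=w'$.
\end{proof}

\section{The quantum function algebras $R_q[G]$}\label{fun}
\subsection{}\label{3.1}
In this section we record the commutation relations in $R_q[G]$, prove a
factorization property, and show that $R_q[G]$ is noetherian.

For $M\in\CC$, $f\in M^*$ and $m\in M$, let $c_{f,m}\in U^*$ be the functional
$x\mapsto f(xm)$. These functionals form a Hopf algebra $A=R_q[G]$, in which
$c_{f,m}c_{g,n}=c_{f\otimes g,m\otimes n}$. We regard $M^*$ as a right
$U$-module. We write $M^*_\nu=(M_\nu)^*$ and say that its elements have weight
$\nu$. Thus $E_\al$ lowers weights in $M^*$ and $F_\al$ raises them.

The algebra $A$ is $\La\times\La$-graded, with $c_{f,m}\in A_{\nu,\eta}$ for
$f\in M^*_\nu$ and $m\in M_\eta$. We call $\eta$ the right degree. The torus
$\T=\operatorname{Hom}(\La\times\La,\C^*)$ acts on $A$ accordingly. The
transpose of $\omega$ is an antiautomorphism $\tau$ of $A$ with
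$\tau(A_{\nu,\eta})=A_{-\nu,-\eta}$.

Let $V^-(\mu)$ be the twist of $V(\mu)$ by $\omega$. In it we denote the vector
$v_{w\mu}$ by $v^-_{w\mu}$; it has weight $-w\mu$. Put
$V^-_w(\mu)=U^-v^-_{w\mu}$. For $f\in V(\la)^*$ and $f'\in V^-(\mu)^*$ set
\[
c^+_f=c_{f,v_\la},\qquad c^-_{f'}=c_{f',v^-_\mu}.
\]
These maps identify $V(\la)^*$ and $V^-(\mu)^*$ with subspaces $R^+_\la$ and
$R^-_\mu=\tau(R^+_\mu)$ of $A$. By the definition of $V(\la)$, the space
$R^+_\la$ contains $c_{f,m}$ for every vector $m$ of weight $\la$ that is
killed by all $E_\al$. Hence $R^\pm=\bigoplus_{\la\in\La^+}R^\pm_\la$ are graded
subalgebras of $A$.

Let $f\in M^*_\nu$, $m\in M_\eta$, $g\in N^*_{\nu'}$ and $n\in N_{\eta'}$. By
(U3),
\begin{equation}\label{RTT}
\chi(\eta,\eta')^{-1}\sum_{\ga,k}c_{g,y_{\ga,k}n}\,c_{f,x_{\ga,k}m}
=\sum_{\ga,k}\chi(\nu-\ga,\nu'+\ga)^{-1}c_{fx_{\ga,k},m}\,c_{gy_{\ga,k},n}.
\end{equation}
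In particular, for $f\in V(\la)^*_\nu$,
\begin{equation}\label{plus}
c_{g,n}\,c^+_f=\chi(\la,\eta')\sum_{\ga,k}\chi(\nu-\ga,\nu'+\ga)^{-1}
c^+_{fx_{\ga,k}}\,c_{gy_{\ga,k},n}.
\end{equation}
Using $\sigma_{N,M}^{-1}$ in place of $\sigma_{M,N}$, we obtain for
$f\in V^-(\mu)^*_\nu$
\begin{equation}\label{minus}
c_{g,n}\,c^-_f=\chi(\mu,\eta')\chi(\nu,\nu')\sum_{\ga,k}
c^-_{f\bar y_{\ga,k}}\,c_{g\bar x_{\ga,k},n}.
\end{equation}

\subsection{}\label{3.2}
For $\mu\in\La^+$ let $L'(\mu)$ be the dual of $L(\mu)$ for which
\[
\mathrm{ev}\colon L(\mu)\otimes L'(\mu)\to\C,\qquad
\mathrm{coev}\colon\C\to L'(\mu)\otimes L(\mu)
\]
are module maps. It is simple with lowest weight $-\mu$. We identify it with a
quotient of $V^-(\mu)$ in such a way that
$\mathrm{ev}(v_\mu\otimes v^-_\mu)=1$.

\begin{proposition}\label{fact}
{\rm(a)} The multiplication map
$\pi_{\la,\mu}\colon R^+_\la\otimes R^-_\mu\to A$ is injective for all
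$\la,\mu\in\La^+$.

{\rm(b)} Each element of $A$ of right degree $\zeta$ belongs to
$R^+_\la R^-_\mu$ for some $\la,\mu\in\La^+$ with $\la-\mu=\zeta$.

{\rm(c)} The algebra $A$ is finitely generated.
\end{proposition}

\begin{proof}
(a) We need to show that $v_\la\otimes v^-_\mu$ generates
$V(\la)\otimes V^-(\mu)$. Applying $U^+$ to it gives $v_\la\otimes V^-(\mu)$.
Applying the $F_\al$ and using induction on the height of $\ga$ gives all
spaces $V(\la)_{\la-\ga}\otimes V^-(\mu)$.

(b) Taking direct sums, we can write the element as $c_{f,m}$ with
$0\ne m\in M_\zeta$, $M\in\CC$. Let $d$ bound the heights of the elements of
$Q^+$ that are differences of weights of $M$. Fix, independently of $M$, a
finitely generated submonoid $\Gamma\subseteq\La^+$ which generates $\La$. By
Lemma \ref{many} we have $\zeta=\la-\mu$ with $\la,\mu\in\Gamma$ both
$d$-generic.

Put $B=U^0U^+$, $L=L(\mu)$ and $L'=L'(\mu)$. Let $\C_\la$ be the one
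dimensional $B$-module of weight $\la$. In $\C_\la\otimes L'$ we have
\[
x(1\otimes v_\mu^-)=\chi(\ga,\la)\,1\otimes xv^-_\mu,\qquad x\in U^+_\ga.
\]
So this $B$-module is generated by $1\otimes v^-_\mu$. If $\ga$ has height at
most $d$, the surjection $U^+_\ga\to L'_{\ga-\mu}$ is bijective by dimension.
If $\ga$ has larger height, then $U^+_\ga m=0$. Hence there is a $B$-map
$h\colon\C_\la\otimes L'\to M$ with $h(1\otimes v^-_\mu)=m$. Under the
adjunction
\begin{equation}\label{adj}
\operatorname{Hom}_B(\C_\la\otimes L',M)\cong
\operatorname{Hom}_B(\C_\la,M\otimes L)
\end{equation}
it corresponds to a highest weight vector $s\in M\otimes L$ of weight $\la$,
with $(\mathrm{id}\otimes\mathrm{ev})(s\otimes v^-_\mu)=m$. Therefore
\begin{equation}\label{factor}
c_{f,m}=c_{f\otimes\mathrm{ev},\,s\otimes v^-_\mu}\in R^+_\la R^-_\mu.
\end{equation}

(c) The module $Us$ is simple. Indeed, otherwise the kernel of $Us\to L(\la)$
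contains a highest weight vector of some weight $\la-\ga$, $\ga\in Q^+$. By
\eqref{adj} with $\la-\ga$ in place of $\la$, the element $\zeta-\ga$ is a
weight of $M$. So $\ga$ has height at most $d$, which contradicts the
$d$-genericity of $\la$.

By \eqref{factor}, $A$ is thus generated by the matrix coefficients of the
modules $L(\la)$ and $L'(\la)$, $\la\in\Gamma$. Since $L(\la+\la')$ is a
subquotient of $L(\la)\otimes L(\la')$, it suffices to let $\la$ run over a set
of generators of $\Gamma$.
\end{proof}

\subsection{}\label{3.3}
A sequence of elements of a ring is \emph{polynormal} if each term is normal
modulo the ideal generated by the preceding ones. A connected graded algebra
has \emph{enough normal elements} if each of its graded prime factors other
than $\C$ contains a nonzero homogeneous normal element of positive degree.

\begin{proposition}\label{noeth}
The algebra $A$ has an ascending filtration whose associated graded algebra is
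connected and noetherian, and has enough normal elements. In particular, $A$ is
noetherian.
\end{proposition}

In the even case, arguments of this kind appear in \cite[Sect.~I.8]{BG2} and
\cite{GZ}.

\begin{proof}
By Proposition \ref{fact}~(c), $A$ is generated by the matrix coefficients of
one module $M\in\CC$ with respect to a weight basis. Filter $A$ by word length
in these generators. Choose a homomorphism $\rho\colon\La\to\R$ which is
positive on $\Pi$. List the generators so that $\rho(\nu-\eta)$ is
nondecreasing, where $(\nu,\eta)$ is the degree of the generator.

In \eqref{RTT} with $N=M$, each term with $\ga\ne0$ has a factor
$c_{f,x_{\ga,k}m}$ or $c_{fx_{\ga,k},m}$. This factor is a linear combination
of generators that precede $c_{f,m}$. The relations \eqref{RTT} are homogeneous
quadratic, so they hold in $\operatorname{gr}A$. Thus the generators form a
polynormal sequence in $\operatorname{gr}A$, which generates the ideal of
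elements of positive degree.

In a graded prime factor other than $\C$, the first nonzero term of this
sequence is normal. By \cite[Lemma 8.2]{ATV}, a connected graded algebra is
noetherian if its factor by a homogeneous normal element of positive degree is
noetherian. Applying this repeatedly shows that $\operatorname{gr}A$ is
noetherian.
\end{proof}

\section{The $\T$-invariant prime ideals of $R_q[G]$}\label{hprimes}
\subsection{}\label{4.1}
In this section we prove the classification of the graded prime ideals of $A$
and derive two consequences of it.

For $u\in W$ define
\[
\fa_u=\bigoplus_{\la\in\La^+}
\{c^+_f\mid f\in V(\la)^*,\ f\perp V_u(\la)\}\subseteq R^+.
\]
Let $f_{u\la}\in V(\la)^*_{u\la}$ and $f^-_{u\la}\in V^-(\la)^*_{-u\la}$ be
dual to $v_{u\la}$ and $v^-_{u\la}$. Denote the corresponding elements of
$R^\pm_\la$ by $c^\pm_{u,\la}$, so that $c^-_{u,\la}=\tau(c^+_{u,\la})$.

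Multiplication in $R^+$ is dual to the maps
\[
V(\la+\mu)\to V(\la)\otimes V(\mu),\qquad
v_{\la+\mu}\mapsto v_\la\otimes v_\mu .
\]
The weight $u(\la+\mu)$ has multiplicity one in the source, the image and the
target. So $v_{u(\la+\mu)}$ goes to a nonzero multiple of
$v_{u\la}\otimes v_{u\mu}$, and $V_u(\la+\mu)$ goes into
$V_u(\la)\otimes V_u(\mu)$. It follows that $\fa_u$ is an ideal of $R^+$ and
\begin{equation}\label{prod}
c^\pm_{u,\la}c^\pm_{u,\mu}\in\C^*c^\pm_{u,\la+\mu}.
\end{equation}

By \eqref{plus}, $I^+_u=\fa_uA$ is a two-sided ideal of $A$. For $u,w\in W$ put
$I^-_w=\tau(I^+_w)$ and define the graded ideal
\begin{equation}\label{Iuw}
I_{u,w}=I^+_u+I^-_w=\fa_uR^-+R^+\tau(\fa_w).
\end{equation}
The second equality holds because $A=R^+R^-$. For $\ga\ne0$ we have
$f_{u\la}x_{\ga,k}\perp V_u(\la)$. Hence \eqref{plus}, and similarly
\eqref{minus}, give for all $a\in A_{\nu,\eta}$
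\begin{equation}\label{normal}
\begin{aligned}
a\,c^+_{u,\la}&\equiv\chi(\la,\eta)\chi(u\la,\nu)^{-1}c^+_{u,\la}\,a,\\
a\,c^-_{w,\la}&\equiv\chi(\la,\eta)\chi(w\la,\nu)^{-1}c^-_{w,\la}\,a
\end{aligned}
\qquad\pmod{I_{u,w}}.
\end{equation}

\begin{theorem}\label{main}
Let $\g$ be any of the Lie superalgebras \eqref{list}, let $\Pi$ be any base,
and let $q$ be generic.

{\rm(a)} The $\T$-invariant prime ideals of $R_q[G]$ are precisely the ideals
$I_{u,w}$, $u,w\in W$.

{\rm(b)} One has $I_{u,w}\subseteq I_{u',w'}$ if and only if $u'\le u$ and
$w'\le w$. In particular, these $|W|^2$ ideals are distinct.
\end{theorem}

For semisimple groups this is due to Joseph \cite{J1,J2}, and in type $A$ also
to Hodges and Levasseur \cite{HL}. The proof occupies \S\ref{4.2}--\ref{4.4}.

\subsection{}\label{4.2}
We first attach a pair of Weyl group elements to an arbitrary prime ideal.

\begin{proposition}\label{type}
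For each prime ideal $P$ of $A$ there exist $u,w\in W$ such that
$I_{u,w}\subseteq P$ and $c^+_{u,\la}c^-_{w,\mu}\notin P$ for all
$\la,\mu\in\La^+$.
\end{proposition}

\begin{proof}
Call a weight vector $f\in V(\la)^*$ \emph{extremal} if $c^+_f\notin P$ and
$c^+_{fx}\in P$ for all $x\in U^+_\ga$, $\ga\ne0$. The antipode axiom gives
$1\in AR^+_\la$. Thus $R^+_\la\not\subseteq P$, and extremal vectors exist for
every $\la\in\La^+$. By \eqref{plus}, an extremal vector gives a nonzero normal
element of the prime ring $A/P$, hence a regular one.

Let $f\in V(\la)^*_\nu$ and $f'\in V(\la')^*_{\nu'}$ be extremal. Applying
\eqref{plus} twice, we get
\[
c^+_{f'}c^+_f\equiv\chi(\la,\la')^2\chi(\nu,\nu')^{-2}c^+_{f'}c^+_f\pmod P.
\]
By \eqref{gen},
\begin{equation}\label{isom}
(\nu,\nu')=(\la,\la').
\end{equation}
Choose a basis $\la_1,\ldots,\la_r$ of $\h^*$ in $\La^+$, and extremal vectors
in $V(\la_i)^*$ of weights $\nu_i$. By \eqref{isom}, the linear map
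$\theta\colon\la_i\mapsto\nu_i$ is an isometry of the nondegenerate form
$(.,.)$. Applying \eqref{isom} with $\la'=\la_i$ shows that \emph{every}
extremal vector of $V(\la)^*$ has weight $\theta\la$. In particular, $\theta$
preserves $\La$ and $\La_\R$.

We claim that $\theta\in W$. Apply \eqref{weights} to the weight $n\theta\la$
of $V(n\la)$ and let $n\to\infty$. This gives $W\theta\la\subseteq\la-C$. For
dominant $\la$ this is equivalent to
\begin{equation}\label{conv}
\theta\la\in\conv(W\la).
\end{equation}
By Lemma \ref{many}~(a) and continuity, \eqref{conv} holds for all dominant
$\la\in\La_\R$. Taking $\la$ in a single summand of \eqref{comp}, we see that
$\theta$ is the identity on $\mathcal E_0$ and preserves each $\mathcal E_j$.
For $j\ge1$ the form $(.,.)$ on $\mathcal E_j$ is a nonzero multiple of the
Euclidean one. So $\theta$ preserves the Euclidean norm on $\La_\R$. Now
\eqref{conv} forces $\theta\la\in W\la$. The dominant chamber is therefore
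covered by the finitely many subspaces $\ker(\theta-u)$, $u\in W$. Hence
$\theta=u$ for some $u\in W$.

Since $V(\la)^*_{u\la}$ is one dimensional, $c^+_{u,\la}\notin P$. Suppose that
$c^+_f\notin P$ for some weight vector $f\perp V_u(\la)$, and choose such an
$f$ of minimal weight. The space $V_u(\la)^\perp$ is stable under $U^+$, so $f$
is extremal. Then $f$ is a nonzero multiple of $f_{u\la}$, which does not
vanish on $V_u(\la)$. This contradiction shows that $I^+_u\subseteq P$.

Applying the same argument to $\tau(P)$ gives $w\in W$ with $I^-_w\subseteq P$
and $c^-_{w,\mu}\notin P$. By \eqref{normal}, both $c^+_{u,\la}$ and
$c^-_{w,\mu}$ are regular modulo $P$, so their product is not in $P$.
\end{proof}

\subsection{}\label{4.3}
Fix $u,w\in W$. Put
\[
X_{\la,\mu}=R^+_\la\otimes R^-_\mu=V(\la)^*\otimes V^-(\mu)^*,\qquad
Y_{\la,\mu}=\big(V_u(\la)\otimes V^-_w(\mu)\big)^\perp\subseteq X_{\la,\mu}.
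\]
By \eqref{Iuw}, $I_{u,w}$ is the sum of the spaces
$\pi_{\la,\mu}(Y_{\la,\mu})$.

\begin{proposition}\label{key}
Every graded ideal $J\supsetneq I_{u,w}$ of $A$ contains
$c^+_{u,\la}c^-_{w,\mu}$ for some $\la,\mu\in\La^+$.
\end{proposition}

\begin{proof}
By Proposition \ref{fact}~(b) there are $\la,\mu$ such that
$J'=\pi_{\la,\mu}^{-1}(J)$ strictly contains $Y_{\la,\mu}$. We omit the
subscripts $\la,\mu$.

Let $N\in\CC$ have a weight basis $\{e_i\}$ with dual basis $\{e^i\}$. For
$g\in N^*_{\nu'}$ and $e\in N$ define an operator $\Psi_{g,e}$ on $X$ by
\[
\Psi_{g,e}(f_1\otimes f_2)=\sum_{\ga,k,\delta,l}
\frac{\chi(\nu_2,\nu'+\ga)}{\chi(\nu_1-\ga,\nu'+\ga)}\,
g(y_{\ga,k}\bar x_{\delta,l}e)\;f_1x_{\ga,k}\otimes f_2\bar y_{\delta,l},
\]
where $f_1$ and $f_2$ have weights $\nu_1$ and $\nu_2$. Using \eqref{plus} and
then \eqref{minus}, we obtain for $\xi\in X$ and $e_j\in N_{\eta'}$
\[
c_{g,e_j}\,\pi(\xi)=\chi(\la+\mu,\eta')\sum_i\pi(\Psi_{g,e_i}\xi)\,c_{e^i,e_j}.
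\]
The matrix $(c_{e^i,e_j})$ is invertible over $A$, by the antipode axiom.
Therefore $J'$ is stable under all operators $\Psi_{g,e}$.

Take $N=L(\kappa)$, where $\kappa\in\La^+$ is $1$-generic, and let
$\al\in\Pi$. Then $F_\al v_\kappa\ne0$ and $E_\al F_\al v_\kappa\ne0$. If
$e=v_\kappa$ and $g\neq 0$ has weight $\kappa-\al$, only $\delta=0$, $\ga=\al$
contribute to $\Psi_{g,e}$. If $e=F_\al v_\kappa$ and $g\ne0$ has weight
$\kappa$, only $\ga=0$, $\delta=\al$ contribute. By (U3), the two resulting
operators are
\begin{equation}\label{ops}
f_1\otimes f_2\mapsto a_\al(\nu_1,\nu_2)\,f_1E_\al\otimes f_2,\qquad
f_1\otimes f_2\mapsto b_\al(\nu_1,\nu_2)\,f_1\otimes f_2F_\al,
\end{equation}
for some nonzero scalars $a_\al(\nu_1,\nu_2)$ and $b_\al(\nu_1,\nu_2)$.

The operators \eqref{ops} preserve $Y$, and all sufficiently long products of
them vanish. Hence the nonzero subspace $J'/Y$ of
$X/Y=V_u(\la)^*\otimes V^-_w(\mu)^*$ contains a vector $\xi\ne0$ which is killed
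by all of them. Each operator shifts the pair $(\nu_1,\nu_2)$ by a fixed amount,
so it kills every homogeneous component of $\xi$. Thus $\xi$ vanishes on
$E_\al V_u(\la)\otimes V^-_w(\mu)$ and on $V_u(\la)\otimes F_\al V^-_w(\mu)$
for all $\al\in\Pi$. Since $V_u(\la)=U^+v_{u\la}$ and
$V^-_w(\mu)=U^-v^-_{w\mu}$, the vector $\xi$ is a multiple of
$f_{u\la}\otimes f^-_{w\mu}$. So $c^+_{u,\la}c^-_{w,\mu}\in J$.
\end{proof}

\subsection{}\label{4.4}
The next result shows that every pair $(u,w)$ occurs.

\begin{proposition}\label{nonzero}
For all $u,w\in W$ and $\la,\mu\in\La^+$ one has
$c^+_{u,\la}c^-_{w,\mu}\notin I_{u,w}$.
\end{proposition}

\begin{proof}
For $\kappa\in\La^+$, regard the evaluation on $L(\kappa)\otimes L'(\kappa)$ as
an element $\sum_ia_i\otimes b_i$ of $X_{\kappa,\kappa}$. It is $U$-invariant,
so $\sum_ia_ib_i=1$. Define
\[
j_\kappa\colon X_{\la',\mu'}\to X_{\la'+\kappa,\mu'+\kappa},\qquad
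j_\kappa(a\otimes b)=\sum_iaa_i\otimes b_ib.
\]
Then $\pi j_\kappa=\pi$. Moreover
$j_\kappa(Y_{\la',\mu'})\subseteq Y_{\la'+\kappa,\mu'+\kappa}$, because $\fa_u$
and $\tau(\fa_w)$ are ideals of $R^+$ and $R^-$.

Suppose that $c=c^+_{u,\la}c^-_{w,\mu}$ belongs to $I_{u,w}$. Then it lies in a
finite sum of spaces $\pi(Y_{\la_i,\mu_i})$ with $\la_i-\mu_i=\la-\mu$. Put
$\kappa=\sum_i\la_i$. The pair $(\la+\kappa,\mu+\kappa)$ is obtained from
$(\la_i,\mu_i)$ by adding $\la+\kappa-\la_i\in\La^+$ to both entries. Hence
$c\in\pi(Y_{\la+\kappa,\mu+\kappa})$, and Proposition \ref{fact}~(a) gives
\[
j_\kappa(f_{u\la}\otimes f^-_{w\mu})\in Y_{\la+\kappa,\mu+\kappa}.
\]
By the multiplicity one argument of \S\ref{4.1}, this says that the functional
$f_{u\la}\otimes\mathrm{ev}\otimes f^-_{w\mu}$ on
$V(\la)\otimes L(\kappa)\otimes L'(\kappa)\otimes V^-(\mu)$ vanishes on
\begin{equation}\label{space}
U^+(v_{u\la}\otimes v_{u\kappa})\otimes
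U^-(v^-_{w\kappa}\otimes v^-_{w\mu}).
\end{equation}

The modules $L(\kappa)$ and $L'(\kappa)$ are simple. So there are homogeneous
elements $x\in U^+$ and $y\in U^-$ with $xv_{u\kappa}=v_\kappa$ and
$yv^-_{w\kappa}=v^-_\kappa$ in these modules. The formulas for the
comultiplication give
\[
(f_{u\la}\otimes\mathrm{id})\,x(v_{u\la}\otimes v_{u\kappa})\in\C^*v_\kappa,
\qquad
(\mathrm{id}\otimes f^-_{w\mu})\,y(v^-_{w\kappa}\otimes v^-_{w\mu})
\in\C^*v^-_\kappa.
\]
Since $\mathrm{ev}(v_\kappa\otimes v^-_\kappa)=1$, the functional does not
vanish on \eqref{space}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $P$ be a graded prime ideal, and take $u,w$ as in Proposition
\ref{type}. Proposition \ref{key} shows that $P$ cannot strictly contain
$I_{u,w}$. So $P=I_{u,w}$.

Conversely, $I_{u,w}\ne A$ by Proposition \ref{nonzero}. Let $J_1$ and $J_2$ be
graded ideals strictly containing $I_{u,w}$. By Proposition \ref{key}, $J_i$
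contains an element $c^+_{u,\la_i}c^-_{w,\mu_i}$. By \eqref{prod} and
\eqref{normal}, the product of these two elements is congruent modulo $I_{u,w}$
to a nonzero multiple of $c^+_{u,\la_1+\la_2}c^-_{w,\mu_1+\mu_2}$. Proposition
\ref{nonzero} gives $J_1J_2\not\subseteq I_{u,w}$. Thus $I_{u,w}$ is prime.

(b) If $u'\le u$, then $V_{u'}(\la)\subseteq V_u(\la)$ by Lemma \ref{dem}, so
$I^+_u\subseteq I^+_{u'}$. Conversely, suppose that $I^+_u\subseteq I_{u',w'}$.
By Proposition \ref{nonzero} we have $c^+_{u',\la}\notin\fa_u$. This means that
$v_{u'\la}\in V_u(\la)$ for all $\la\in\La^+$, and Lemma \ref{dem} gives
$u'\le u$. The same argument applies to $w$ and $w'$.
\end{proof}

\subsection{}\label{4.5}
Unlike the poset of graded primes, the prime radical depends on the base.

\begin{theorem}\label{prime}
{\rm(a)} The ideal $I_{w_0,w_0}$ is nilpotent and is the unique minimal prime
ideal of $R_q[G]$.

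{\rm(b)} The algebra $R_q[G]$ is prime if and only if $w_0\Pi=-\Pi$.

{\rm(c)} If $\Pi$ contains an isotropic root, then $R_q[G]$ has a nonzero
element of square zero.
\end{theorem}

The condition in (b) is automatic when $w_0=-1$. A base of $\gl(m|n)$ is given
by an ordering of $m$ even and $n$ odd basis vectors, and the condition says
that their sequence of parities is a palindrome.

\begin{proof}
(a) Every prime ideal contains $I_{w_0,w_0}$, by Proposition \ref{type} and
Theorem \ref{main}. The prime radical of a noetherian ring is nilpotent.

(b) Recall that $v_{w_0\la}$ is killed by all elements with degree in
$w_0\Phi^+$. If $w_0\Pi=-\Pi$, it is killed by all $F_\al$, so $V_{w_0}(\la)$
is a $U$-submodule. Its character is $W$-invariant, so it contains $v_\la$.
Hence $\fa_{w_0}=0$ and $I_{w_0,w_0}=0$.

Otherwise there is a root $\al\in\Pi\cap w_0\Phi^+$. Choose $\la\in\La^+$ with
$(\al,w_0\la)\ne0$. Then $E_\al v_{w_0\la}=0$, and \eqref{rank1} gives
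$F_\al v_{w_0\la}\ne0$. The weight of this vector does not occur in
$V_{w_0}(\la)$. Hence $I_{w_0,w_0}\ne0$.

(c) Let $\al\in\Pi$ be isotropic, let $\la\in\La^+$ be $1$-generic, and take
$0\ne f\in V(\la)^*_{\la-\al}$. The element $(c^+_f)^2$ corresponds to a vector
of $V(2\la)^*_{2\la-2\al}$. This space is zero because $F_\al^2=0$.
\end{proof}

\begin{corollary}\label{nichols}
The poset of $Q$-graded prime ideals of $U^+$ is antiisomorphic to $W$ with the
Bruhat order.
\end{corollary}

For semisimple Lie algebras this is due to Gorelik \cite{Go}.

\begin{proof}
Put $B^-=U^0U^-$. The restriction homomorphism $A\to(B^-)^*$ respects the
bidegrees defined by left and right translation by $U^0$. It kills $I^-_1$,
where $1\in W$ is the identity. By Proposition \ref{fact}~(b), every
homogeneous element of $A$ is congruent modulo $I^-_1$ to $ac^-_{1,\mu}$ for
some $a\in R^+_\la$. The restriction of $c^-_{1,\mu}$ is a character of $B^-$,
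hence is invertible. Restriction is injective on $R^+_\la$, because
$V(\la)=U^-v_\la$. So the kernel is $I^-_1$.

By Lemma \ref{many}~(b), the component of the image in bidegree
$(\zeta-\ga,\zeta)$ is the whole of $(U^-_{-\ga})^*$, for all $\zeta\in\La$ and
$\ga\in Q^+$. The nondegenerate Hopf pairing therefore identifies $A/I^-_1$,
possibly with the opposite multiplication, with $U^+U^0$. The homogeneous
components correspond to the spaces $U^+_\ga K_\la$. The ideals of $U^+U^0$
that are graded in this sense are the ideals $JU^0$, where $J$ is a $Q$-graded
ideal of $U^+$, and this correspondence respects products. By the proof of
Theorem \ref{main}~(b), the graded primes of $A$ containing $I^-_1$ are the
ideals $I_{u,1}$, $u\in W$. The corollary follows.
\end{proof}

\section{Primitive ideals and catenarity of $\Spec R_q[G]$}\label{cat}
\subsection{}\label{5.1}
In this section we pass from the graded prime ideals to the whole spectrum. Let
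$\Spec_{u,w}A$ be the set of prime ideals whose largest graded subideal is
$I_{u,w}$, and let $\Prim_{u,w}A$ be the set of primitive ideals in it. By
Theorem \ref{main}, the sets $\Spec_{u,w}A$ partition $\Spec A$. The images of
$c^+_{u,\la}$ and $c^-_{w,\la}$, $\la\in\La^+$, in $A/I_{u,w}$ are regular and
normal. Denote by $A_{u,w}$ the localization at these elements, and by
$Z_{u,w}$ its center.

We use the stratification theory of Goodearl and Letzter \cite{GL}, see
\cite[Theorems II.2.13 and II.8.4]{BG2}. Let $R$ be a noetherian algebra with a
rational action of a torus, and let $I$ be an invariant prime ideal. Then
localization and contraction identify the stratum of $I$ homeomorphically with
the spectrum of the center of the localization of $R/I$ at all regular
eigenvectors. Suppose in addition that $R$ has countable dimension over $\C$
and finitely many invariant primes. Then the primitive ideals are the primes
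that are maximal in their strata, and $R$ satisfies the Dixmier--Moeglin
equivalence: its primitive, locally closed and rational prime ideals coincide.

\begin{theorem}\label{strata}
In the setting of Theorem \ref{main}, let $u,w\in W$ and let $d(u,w)$ be the
dimension of the kernel of $u-w$ on $\h^*$.

{\rm(a)} The algebra $Z_{u,w}$ is a Laurent polynomial ring over $\C$ in
$d(u,w)$ variables. Sending $\mathfrak p$ to the preimage of
$\mathfrak pA_{u,w}$ in $A$ defines a homeomorphism
$\Spec Z_{u,w}\to\Spec_{u,w}A$.

{\rm(b)} The maximal ideals of $Z_{u,w}$ correspond to the elements of
$\Prim_{u,w}A$. This set is a single $\T$-orbit, homeomorphic to
$(\C^*)^{d(u,w)}$.

{\rm(c)} The algebra $R_q[G]$ satisfies the Dixmier--Moeglin equivalence.
\end{theorem}

\begin{proof}
By Proposition \ref{key}, $A_{u,w}$ has no nonzero proper graded ideals. Let
$z$ be a homogeneous central element of the localization of $A/I_{u,w}$ at all
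regular homogeneous elements. Then $\{a\in A_{u,w}\mid za\in A_{u,w}\}$ is a
nonzero graded ideal, so $z\in A_{u,w}$. The center in the Goodearl--Letzter
theorem is therefore $Z_{u,w}$.

Every nonzero homogeneous element of $Z_{u,w}$ is invertible. The component of
degree zero is a field of countable dimension over $\C$, so it equals $\C$.
Hence $Z_{u,w}$ is isomorphic to the group algebra of the lattice
$D\subseteq\La\times\La$ of degrees that occur in it. The torus $\T$ acts
transitively on its maximal ideals.

It remains to compute the rank of $D$. The relations \eqref{normal} hold for
all homogeneous $a\in A_{u,w}$. If $(\nu,\eta)\in D$, they and \eqref{gen} give
\[
(u\la,\nu)=(\la,\eta)=(w\la,\nu)\quad\text{for all }\la\in\La^+.
\]
Thus $\nu=u\eta=w\eta$. Conversely, let $\eta\in\La$ satisfy $u\eta=w\eta$, and
write $\eta=\la-\mu$ with $\la,\mu\in\La^+$. By \eqref{normal}, the element
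\[
c^+_{u,\la}\,(c^+_{u,\mu})^{-1}\,(c^-_{w,\la})^{-1}\,c^-_{w,\mu}
\]
is central. Its degree is $(2u\eta,2\eta)$. Hence $D$ has rank $d(u,w)$. All
assertions now follow from the results recalled above, Proposition \ref{noeth}
and Theorem \ref{main}.
\end{proof}

\subsection{}\label{5.2}
A ring $R$ is \emph{normally separated} if for all primes $P\subsetneq P'$ the
ideal $P'/P$ contains a nonzero normal element of $R/P$. It is \emph{catenary}
if all saturated chains of primes between two given primes have the same
length. We need three results.

\smallskip
\noindent(i) (Goodearl \cite[Corollary 4.6]{G}) A noetherian $\Z^n$-graded ring
is normally separated if the above condition holds for graded primes, with
homogeneous normal elements.

\smallskip
\noindent(ii) (Yekutieli--Zhang \cite[Theorem 0.1]{YZ}) A normally separated
filtered algebra is catenary if its associated graded algebra is connected and
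noetherian, and has enough normal elements.

\smallskip
\noindent(iii) (\cite[Proposition 5.9]{Y}, where the proof is credited to
Goodearl) Let a torus act rationally on a noetherian algebra. Suppose that
comparable invariant primes are separated by normal eigenvectors whose
normalizing automorphisms come from the torus. Then any two comparable
invariant primes are joined by a saturated chain of primes, all of which are
invariant.

\begin{theorem}\label{catenary}
In the setting of Theorem \ref{main} the following hold.

{\rm(a)} Each ideal $I_{u,w}$ is generated by a polynormal sequence of
homogeneous elements of the form $c^\pm_f$.

{\rm(b)} The algebra $R_q[G]$ is normally separated and catenary.

{\rm(c)} The height of $I_{u,w}$ equals $2l(w_0)-l(u)-l(w)$.
\end{theorem}

The ordering in the proof of (a) is the one used by Brown and Goodearl
\cite{BG1} for quantum groups and by Yakimov \cite{Y} for quantum Schubert
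cells. The deduction of normal separation and of the heights follows
\cite[Sect.~5]{Y}.

\begin{proof}
(a) Since $A$ is noetherian, there is a finite set $S\subset\La^+$ such that
$I_{u,w}$ is generated by the spaces $V_u(\la)^\perp\subseteq R^+_\la$ and
$V^-_w(\la)^\perp\subseteq R^-_\la$, $\la\in S$. Let $\rho$ be as in the proof
of Proposition \ref{noeth}. List a weight basis of each $V_u(\la)^\perp$ so
that $\rho$ of the weights is nondecreasing. List a weight basis of each
$V^-_w(\la)^\perp$ so that it is nonincreasing. Concatenate these lists.

The spaces $V_u(\la)^\perp$ and $V^-_w(\la)^\perp$ are stable under $U^+$ and
$U^-$, respectively. So for each term $c$ of the sequence, the summands with
$\ga\ne0$ in \eqref{plus} or \eqref{minus} lie in the ideal generated by the
preceding terms. Modulo this ideal we get $ac\equiv c\,(t\cdot a)$ for all
$a\in A$, where $t\in\T$ depends only on $c$.

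(b) Let $P\subsetneq I_{u,w}$ be a graded prime. The first term of the above
sequence that is not in $P$ is homogeneous and normal modulo $P$. Now apply
(i), (ii) and Proposition \ref{noeth}.

(c) The elements used in (b) satisfy the hypothesis of (iii). So the unique
minimal prime $I_{w_0,w_0}$ is joined to $I_{u,w}$ by a saturated chain of
primes which are all graded. By Theorem \ref{main}~(b), it corresponds to a
saturated chain from $(w_0,w_0)$ to $(u,w)$ in the Bruhat order on $W\times W$.
Its length is $2l(w_0)-l(u)-l(w)$. By (b), this is the height of $I_{u,w}$.
\end{proof}

\begin{remark}\label{super}
Give the weight space $M_\mu$ of each $M\in\CC$ the parity $p(\mu)$. The matrix
coefficients then form a Hopf superalgebra, whose product differs from that of
$A$ by a sign bicharacter of the degrees. Such a twist does not change graded
ideals or their products, and it changes the relations \eqref{RTT} and
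\eqref{normal} only by signs. These signs do not affect \eqref{gen}, nor the
centrality of elements with degree in $2\La\times2\La$. Hence Theorems
\ref{main}, \ref{prime}, \ref{strata} and \ref{catenary} hold for the Hopf
superalgebra as well.
\end{remark}

\end{document}
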